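# Deconfinement Implies Entropy Of Order $N^2$ At Any 't Hooft Coupling

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Hawking-Page transition, deconfinement and worldsheet vortex condensation are expected to be a single transition. In the gauge theory their signatures are an entropy of order $N^2$, a non-zero Polyakov loop, and a non-zero weight for faces of 't Hooft-Feynman diagrams that wind the thermal circle. Our first aim is to prove two implications at arbitrary coupling. A condensate of any winding number forces a condensate of winding number one, and the latter forces an entropy of order $N^2$. The proofs cover bosonic gauged matrix quantum mechanics, including the bosonic BFSS model, and Hamiltonian lattice Yang-Mills theory. Our second aim is to supply the remaining implication in massive Yang-Mills matrix mechanics, for an explicit range of weak coupling. There the three transition temperatures coincide.

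## 1 Introduction

A Euclidean black hole in AdS has a contractible thermal circle and an entropy of order $1/G_N$. In the dual gauge theory these become a non-zero Polyakov loop and an entropy of order $N^2$ [1]. Furuuchi [2] added a third description. The $n$-fold Polyakov loop is the weight of a face that winds the thermal circle $n$ times, that is, of a worldsheet vortex. He concluded that the three phenomena should be equivalent.

One direction is well understood. If all Polyakov loops vanish, planar diagrams reduce to those at zero temperature [2,3]. This is an instance of large $N$ volume independence, which takes unbroken center symmetry as an input [4].

The opposite direction has rested on examples and physical arguments. The two order parameters turn on together in free theories and in the perturbative effective action for the holonomy [5,6]. Hanada, Shimada and Wintergerst [7] explained this through Bose-Einstein condensation and argued that the mechanism extends to strong coupling. Recent explicit results along this line concern the Gaussian model [8]. An effective string description obtains the entropy from the winding condensate [9]. Saddles in which only higher windings condense were found to be unstable in a particular matrix model [10]. To our knowledge there has been no non-perturbative proof that a Polyakov loop requires entropy, or that a higher winding cannot condense alone.

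We prove both statements, with no expansion in the coupling and no assumption of large $N$ factorization. Section 2 defines the theories and states the results. Section 3 treats the higher windings. Section 4 contains the main result, the entropy bound. Section 5 proves the converse at weak coupling, which is the known direction made non-perturbative by a standard method. Section 6 comments on consequences and limitations.

We work entirely in the gauge theory. "Hawking-Page" will refer to the thermodynamic criterion, and no bulk geometry is constructed.

## 2 Polyakov Loops and Entropy

For a square matrix of any size, $\tau$ is the normalized trace and $\|a\|_2^2=\tau(a^\dagger a)$. Relative entropy is $D$ and mutual information is $I$. Constants $C$ never depend on $N$.

### 2.1 The gauge theories

The configuration space $\mathcal M$ is a finite product of copies of the Hermitian $N\times N$ matrices and of $U(N)$. Each factor carries a constant multiple of the metric ${\rm tr}\,dX^\dagger dX$. A product $\mathcal G$ of copies of $U(N)$ acts by isometries. One factor of $\mathcal G$ is marked, and inside matrix expressions $g\in\mathcal G$ stands for its marked component.

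The Hamiltonian is $H=-\frac12\Delta+V$. We require $V$ to be smooth, invariant and bounded below, and $e^{-tH}$ to be trace class for all $t>0$. We fix the constant in $V$ so that the ground state $\psi_0>0$ has **energy zero**. With $K_t$ the kernel of $e^{-tH}$, put
$$
k_t(X,Y)=\int dg\,K_t(X,gY),\qquad Z(\beta,g)=\int dX\,K_\beta(X,gX),\qquad Z(\beta)=\int dg\,Z(\beta,g).
$$
Thus $Z(\beta)\ge1$ is the singlet partition function. The entropy is $\log Z+\beta\langle H\rangle\ge\log Z$. Convexity gives $\langle H\rangle_\beta\le\log Z(\beta')/(\beta-\beta')$ for $\beta'<\beta$. So the entropy and $\log Z$ become of order $N^2$ at the same temperature.

The holonomy $U$ is the marked component of $g$, drawn with probability $Z(\beta,g)dg/Z(\beta)$. The Polyakov loops are $\mathcal P_n=\tau(U^n)$.

Cutting the thermal circle in half gives a useful representation. Draw $(X,Y)$ with density $k_{\beta/2}(X,Y)^2/Z(\beta)$. Then draw $g_1,g_2$ independently from $\pi(dg)\propto K_{\beta/2}(X,gY)\,dg$. Integrating over $X$ shows that
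$$
U\ \text{has the law of}\ g_1^\dagger g_2. \tag{2.1}
$$

The entropy bound needs two matrices that really fluctuate. We assume there are smooth maps $u_1,u_2:\mathcal M\to U(N)$ with $u_i(gX)=gu_i(X)g^\dagger$, and a constant $A$, such that:

- **(H1)** $\|\nabla u_i\|_2^2\equiv\sum_\alpha\|\partial_\alpha u_i\|_2^2\le A$, where $\alpha$ runs over an orthonormal frame.
- **(H2)** For every normalized invariant $\psi\ge0$, the law of $(u_1,u_2)$ under $\psi^2$ has relative entropy at most $A(N^2+\langle\psi,H\psi\rangle)$ with respect to Haar measure on $U(N)^2$.

Some such assumption is necessary. For a single unitary matrix gauged by left multiplication, the only singlet is the constant function. Then $Z=1$, while $U$ follows the heat kernel and $\langle\mathcal P_1\rangle$ stays of order one.

### 2.2 The results

**(A) Deconfinement implies entropy.** *Assume (H1) and (H2). For $0<c\le1$ and $0<\beta'<\beta$ there is $s=s(c,\beta,\beta',A)>0$ such that, for every $N$,*
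$$
\boxed{\ \Pr\nolimits_\beta\big(|\mathcal P_1|\ge c\big)\le e^{-sN^2}\,Z(\beta').\ }
$$

**(B) Any vortex implies deconfinement.** *For $n\ge2$ and $0<c\le1$ there are $c',C,N_0>0$, depending only on $n$ and $c$, such that for $N\ge N_0$*
$$
\langle|\mathcal P_n|\rangle_\beta\ge c\quad\Longrightarrow\quad\Pr\nolimits_\beta\big(|\mathcal P_1|\ge c'\big)\ge\exp\big(-CN^{2-1/n}\log N\big).
$$

A probability $e^{-o(N^2)}$ means that the configuration has the same planar free energy as the dominant one. Statement (B) does not use (H1) or (H2).

### 2.3 Examples

**Matrix quantum mechanics.** Take $d\ge2$ Hermitian matrices $X_i=\sqrt N x_i$ with momenta $\Pi_i$, and set $u_i=(1+ix_i)(1-ix_i)^{-1}$. Since $\|du_i\|_2\le2\|dx_i\|_2$, (H1) holds with constant $4$.

Haar measure pulls back to the following density for $X_i$:
$$
\frac{(2/\sqrt N)^{N^2}\det(1+x_i^2)^{-N}}{{\rm Vol}\,U(N)},\qquad {\rm Vol}\,U(N)=\frac{(2\pi)^{N(N+1)/2}}{\prod_{k<N}k!}\le(C/\sqrt N)^{N^2}.
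$$
Stam's inequality for a density $\nu$ on $\mathbb R^m$ reads $\int\nu\log\nu\le\frac m2\log\big(2\int|\nabla\sqrt\nu|^2/(\pi em)\big)$. Apply it to the marginal of $(X_1,X_2)$. It shows that (H2) holds whenever, as quadratic forms,
$$
{\rm tr}\,\Pi_i^2+N\,{\rm tr}|x_i|\le C(H+N^2),\qquad i=1,2. \tag{2.2}
$$
This is ordinary 't Hooft scaling. The potential need not be convex, single-trace or small.

In particular, consider
$$
H=\frac12\sum_i{\rm tr}(\Pi_i^2+\omega^2X_i^2)-\frac{\lambda}{4N}\sum_{i,j}{\rm tr}[X_i,X_j]^2-E_0. \tag{2.3}
$$
A Gaussian trial state gives $E_0\le CN^2$, so (2.2) holds for all $\omega>0$ and $\lambda\ge0$.

For the bosonic BFSS model, $\omega=0$ and $\lambda>0$, keep a mass only for the decoupled traces. As in [11], the zero-point energy of $X_2$ in the background $X_1$ is at least a constant times
$$
\sqrt\lambda\sum_{a,b}|x_{1,a}-x_{1,b}|\ge\sqrt\lambda\,N\,{\rm tr}|x_1-\tau(x_1)|,
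$$
where $x_{1,a}$ are the eigenvalues. The same holds for each matrix. This gives (2.2) and the trace class property.

**Lattice Yang-Mills theory.** Take the $U(N)$ Kogut-Susskind Hamiltonian on a fixed finite lattice at any fixed $\lambda>0$. Let $u_1,u_2$ be two plaquettes based at the marked site, each containing a link absent from the other. Under Haar measure they are independent and uniform. The electric term is $-\frac{\lambda}{2N}\sum_{\rm links}\Delta$, which gives (H1).

Haar measure on $U(N)$ satisfies a logarithmic Sobolev inequality with constant $6/N$ [12, Theorem 15]. So the relative entropy in (H2) is bounded by a constant times the electric energy. That energy is at most $\langle\psi,H\psi\rangle+CN^2$, which proves (H2).

## 3 Vortex Condensation and Deconfinement

We prove (B) using only (2.1). The idea is to divide the measure $\pi$ into a small number of cells within which overlaps hardly fluctuate. This is a version of the pinning lemma of Montanari and of Raghavendra and Tan (see [13]), adapted to control high moments.

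If $\langle|\mathcal P_n|\rangle\ge c$, then with probability at least $c/2$ the pair $(X,Y)$ has $\mathbb E_{\pi\otimes\pi}|\tau(U^n)|\ge c/2$. Fix such a $\pi$, regarded as a measure on $U(N)$. Write $\langle a,b\rangle=\tau(a^\dagger b)$ and set
$$
\theta=N^{-1+1/(2n)},\qquad p=N^{-2n},\qquad q=c/16.
$$

### 3.1 Dividing the measure into cells

Given a finite partition of $U(N)$, let $T(g)$ be the $\pi$-mean over the cell of $g$, and put $\hat g=g-T(g)$. Call $g$ *bad* if a sample $g'$ from its cell has $|\langle\hat g,\hat g'\rangle|>\theta$ with probability greater than $p$. In that event call $g'$ a *partner* of $g$.

Suppose the bad set has mass at least $q$. Sample $1/p$ points in every cell. Each bad $g$ has a partner among them with probability at least $1/2$. So for some choice of the points, a set of mass at least $q/2$ has partners.

Split each cell into at most $4/p+1$ pieces, according to the first partner and the quadrant containing the phase of the overlap. On a piece with partner $g'$, the mean of $\hat g$ has overlap at least $\theta/\sqrt2$ with $\hat g'$, and $\|\hat g'\|_2\le2$. Hence $T$ moves by at least $\theta/(2\sqrt2)$ on that piece. By orthogonality, $\mathbb E\|T\|_2^2$ increases by at least $q\theta^2/16$.

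Since $\mathbb E\|T\|_2^2\le1$, the process stops after at most $16/(q\theta^2)$ steps. We obtain a partition whose bad set has mass less than $q$, with
$$
M\le\exp\big(CN^{2-1/n}\log N\big)\ \text{cells}. \tag{3.1}
$$

### 3.2 Higher windings need a non-zero mean

Let $h=\hat g$ if $g$ is not bad, and $h=0$ otherwise. For independent samples from one cell,
$$
\big\|\mathbb E[h^{\otimes n}\otimes\bar h^{\otimes n}]\big\|_{\rm HS}^2=\mathbb E|{\rm tr}\,h^\dagger h'|^{2n}\le N^{2n}(\theta^{2n}+16^np)=N+16^n.
$$
The quantity $|{\rm tr}(h_1^\dagger h_2)^n|^2$ is the inner product of $h_1^{\otimes n}\otimes\bar h_1^{\otimes n}$ with a permutation of the indices of $h_2^{\otimes n}\otimes\bar h_2^{\otimes n}$. Condition on the two cells and apply Cauchy-Schwarz to get
$$
\mathbb E\big|\tau\big((h_1^\dagger h_2)^n\big)\big|^2\le(N+16^n)/N^2.
$$
Now replace $g$ by $\hat g$ in $(g_1^\dagger g_2)^n$ one factor at a time. Since $\|\hat g\|\le2$,
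$$
\frac c2\le\mathbb E|\tau(U^n)|\le2q+2\cdot4^n\,\mathbb E\|T\|_2+\frac{\sqrt{N+16^n}}{N}.
$$
For large $N$ this gives $\mathbb E\|T\|_2^2\ge b\equiv c^2/(64\cdot16^n)$.

Some cell therefore has $\|T\|_2^2\ge b/2$ and mass at least $b/(2M)$. If $g_1,g_2$ both lie in it, $\tau(U)$ has mean $\|T\|_2^2$. So $|\tau(U)|\ge b/4$ with conditional probability at least $b/4$. Altogether
$$
\Pr(|\mathcal P_1|\ge b/4)\ge\frac c2\cdot\frac b4\Big(\frac b{2M}\Big)^2,
$$
which with (3.1) proves (B). Thus *a phase in which only higher windings condense is never strictly dominant at order $N^2$.*

## 4 Deconfinement and Entropy

### 4.1 Motivation

A non-zero Polyakov loop means that one time slice remembers the color orientation of another. This memory defines a slowly varying color frame, in which matrix elements are gauge invariant. If the entropy were small, these invariants would be nearly frozen. Two almost independent configurations would then be nearly conjugate on a subspace of dimension proportional to $N$. Two fluctuating matrices have too many components for this to happen.

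We now make each step precise. Until section 4.7 we assume
$$
\langle|\mathcal P_1|^2\rangle_\beta\ge c, \tag{4.1}
$$
and we write $a=\beta'/2$, $b=\beta-\beta'$ and $\Gamma=\log Z(\beta')$. We use Girsanov's formula in the following form: adding a drift $v$ to a diffusion costs relative entropy $\frac12\mathbb E\int|v|^2dt$ [14].

### 4.2 A slowly varying color frame

Draw $Y$ with density $k_\beta(Y,Y)/Z(\beta)$, and draw $g$ from Haar measure. Run a Feynman-Kac path $X_t$ from $X_0=gY$ to the orbit of $Y$. Its transition kernel from time $t$ to time $t'$ is
$$
K_{t'-t}(X,X')\,k_{\beta-t'}(X',Y)/k_{\beta-t}(X,Y).
$$
Given $Y$, the density of $X_t$ is the invariant function
$$
\psi_{t,Y}^2=k_t(\cdot,Y)\,k_{\beta-t}(\cdot,Y)/k_\beta(Y,Y).
$$
In particular, $(X_t,Y)$ and $(X_{\beta-t},Y)$ have the same law.

Define the frame
$$
F_t(X)=\frac1{k_t(X,Y)}\int dg\,K_t(X,gY)\,{\rm Ad}_g .
$$
It is a contraction on $\mathbb C^N\otimes\mathbb C^N$, and $F_t(gX)={\rm Ad}_gF_t(X)$.

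The process $F_t(X_t)=\mathbb E[{\rm Ad}_g\,|\,Y,(X_r)_{r\ge t}]$ is a bounded backward martingale, with quadratic variation $\int\|\nabla F_t\|_2^2dt$. By (2.1), $\mathbb E\|F_{\beta/2}\|_2^2=\langle|\mathcal P_1|^2\rangle$. Hence
$$
\mathbb E\|F_t\|_2^2\ge c\quad(t\le\beta/2),\qquad\int_a^{\beta/2}\mathbb E\|\nabla F_t\|_2^2\,dt\le1. \tag{4.2}
$$

Next we bound the energy of $\psi_{t,Y}$. Put $p_t=k_t(\cdot,Y)/\psi_0$. The path is the ground state diffusion with the extra drift $\nabla\log p_{\beta-t}$. Therefore
$$
\frac12\int_a^{\beta-a}\mathbb E|\nabla\log p_{\beta-t}(X_t)|^2dt
=\mathbb E\log\frac{p_a(X_{\beta-a})}{p_{\beta-a}(X_a)}
=\mathbb E\log\frac{p_a(X_{\beta-a})}{p_{\beta-a}(X_{\beta-a})}
\le\log\frac{Z(\beta')}{Z(\beta)}\le\Gamma .
$$
The first inequality is Jensen's. The second equality uses that $(X_a,Y)$ and $(X_{\beta-a},Y)$ have the same law. No further integrability is needed: the difference of the two logarithms has integrable negative part, and truncation shows that such a difference of identically distributed variables has mean zero.

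The ground state representation gives
$$
\langle\psi_{t,Y},H\psi_{t,Y}\rangle=\frac18\int\psi_{t,Y}^2\,|\nabla\log p_t+\nabla\log p_{\beta-t}|^2.
$$
Using the symmetry $t\leftrightarrow\beta-t$, we find
$$
\int_a^{\beta/2}\mathbb E\langle\psi_{t,Y},H\psi_{t,Y}\rangle\,dt\le\Gamma/2. \tag{4.3}
$$

Choose $t$ uniformly in $[a,\beta/2]$, an interval of length $b/2$. With probability at least $c/2$ over $(t,Y)$, the conditional mean of $\|F_t\|_2^2$ is at least $c/2$. Markov's inequality applied to (4.2) and (4.3) then selects one pair $(t,Y)$. Dropping these labels, *we have a smooth invariant density $\nu=\psi^2>0$ and an equivariant contraction $F$ with*
$$
\mathbb E_\nu\|F\|_2^2\ge\frac c2,\qquad\mathbb E_\nu\|\nabla F\|_2^2\le\frac{16}{cb},\qquad E\equiv\langle\psi,H\psi\rangle\le\frac{8\Gamma}{cb}. \tag{4.4}
$$

### 4.3 Small entropy freezes slow invariants

Consider the stationary reversible diffusion with generator $-\mathcal L=\frac12\Delta+\nabla\log\psi\cdot\nabla$. It does not explode, since $\nu$ is finite and $\mathcal M$ is complete. Start it at $X\sim\nu$, run it for time $a$, and apply an independent Haar gauge transformation. Call the result $\tilde X$. The joint density $j(X,\tilde X)$ is symmetric.

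Relative to Brownian motion started from $\nu$ and weighted by $e^{-\int V}$, the diffusion has relative entropy $aE$. Passing to $(X,\tilde X)$ can only lower this, so $\mathbb E\log\big(j/(\nu(X)k_a)\big)\le aE$. Add the same inequality with $X$ and $\tilde X$ exchanged:
$$
I(X;\tilde X)+\mathbb E\log(j/k_a^2)\le2aE .
$$
By Jensen's inequality the second term is at least $-\log\iint k_a^2=-\Gamma$. Thus
$$
I(X;\tilde X)\le\Gamma+\beta'E. \tag{4.5}
$$

Let $f$ be a smooth invariant function with values in a Hilbert space, with $|f|\le B$ and $\mathbb E_\nu|\nabla f|^2\le B^2$. Put $Q=e^{-a\mathcal L}$. The spectral theorem gives
$$
\mathbb E_\nu|(1-Q)^mf|^2\le\frac{B^2}2\sup_{y>0}\frac{(1-e^{-ay})^{2m}}y,
$$
which tends to zero as $m\to\infty$. Expanding the power, $f-(1-Q)^mf=Qh$ for an invariant function $h$ with $|h|\le2^mB$.

We approximate $Qh$ by an empirical mean, as in Maurey's sampling argument. Let $z=(\tilde X_1,\dots,\tilde X_\ell)$ consist of copies of $\tilde X$ that are independent given $X$. Then
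$$
\mathbb E\Big|f(X)-\frac1\ell\sum_jh(\tilde X_j)\Big|^2\le\mathbb E_\nu|(1-Q)^mf|^2+\frac{4^mB^2}\ell,\qquad I(X;z)\le\ell\,I(X;\tilde X).
$$
Finally let $X'$ be a copy of $X$, conditionally independent given $z$. Choose first $m$ and then $\ell$ large. *For every $\eta>0$ there are $\ell=\ell(\eta,B,\beta')$ and a pair $X,X'$, each of law $\nu$, with*
$$
\mathbb E|f(X)-f(X')|^2\le\eta,\qquad I(X;X')\le\ell(\Gamma+\beta'E). \tag{4.6}
$$

### 4.4 Frozen invariants give an intertwiner

In this subsection $u_i$ acts on $\mathbb C^N\otimes\mathbb C^N$ as $u_i\otimes1$. Fix $L\ge1$ and consider the $J=2^{L+1}-1$ words of length at most $L$ in $u_1,u_2$, including the empty word. Take
$$
f=\big(F^\dagger w^\dagger vF\big)_{w,v},
$$
with the norm $\|\cdot\|_2$ on each block. This function is invariant. By (H1) and (4.4), it satisfies the assumptions of section 4.3 with $B$ depending only on $c,b,A,L$.

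Let primes denote evaluation at $X'$, and suppose $|f-f'|\le\epsilon$. The blocks of $f$ form the Gram matrix $\mathbf F^\dagger\mathbf F$ of the row $\mathbf F=(wF)_w$. The Powers-Størmer inequality states that
$$
\big\||\mathbf F|-|\mathbf F'|\big\|_{\rm HS}^2\le{\rm tr}\,\big|\mathbf F^\dagger\mathbf F-\mathbf F'^\dagger\mathbf F'\big|.
$$
Also, maximizing over unitaries $W$,
$$
\max_W{\rm Re\,tr}\,\mathbf F^\dagger W\mathbf F'={\rm tr}\big||\mathbf F'||\mathbf F|\big|\ge{\rm tr}\,|\mathbf F'||\mathbf F| .
$$
Hence some unitary $W$ satisfies $\sum_w\|Ww'F'-wF\|_2^2\le J\epsilon$. Define
$$
R_i=u_iW-Wu_i',\qquad\Phi=\sum_{|w|<L}4^{-|w|}w'F'F'^\dagger w'^\dagger\le2 .
$$
Comparing the words $w$ and $u_iw$ gives $\tau(R_i\Phi R_i^\dagger)\le4J\epsilon$. So $W$ nearly intertwines on the range of $\Phi$.

We now make that range nearly invariant. From the definition, $u_i'\Phi u_i'^\dagger\le4(\Phi+2^{-L})$. Therefore $u_i'(1+2^L\Phi)u_i'^\dagger\le5(1+2^L\Phi)$. Set
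$$
\Omega=\frac{\log(1+2^L\Phi)}{\log(1+2^{L+1})},\qquad\frac\Phi2\le\Omega\le1,\qquad\Omega^2\le2^L\Phi .
$$
The logarithm is operator monotone, so $u_i'\Omega u_i'^\dagger-\Omega\le3/L$. This difference is traceless and has operator norm at most one. Its normalized trace norm is thus at most $6/L$, and $\|[u_i',\Omega]\|_2^2\le6/L$.

The contraction $\mathcal S=W\Omega$ obeys $u_i\mathcal S-\mathcal Su_i'=R_i\Omega+W[u_i',\Omega]$. We conclude that
$$
\|\mathcal S\|_2\ge\tfrac12\|F'\|_2^2,\qquad\|u_i\mathcal S-\mathcal Su_i'\|_2\le\sqrt{2^{L+2}J\epsilon}+\sqrt{6/L}. \tag{4.7}
$$

### 4.5 Intertwiners are rare

For $0<\kappa\le1$, let $\mathcal E_{\kappa,\delta}$ be the event that some contraction $\mathcal S$ satisfies
$$
\|\mathcal S\|_2^2\ge\kappa,\qquad\|(u_i\otimes1)\mathcal S-\mathcal S(u_i'\otimes1)\|_2\le\delta\quad(i=1,2).
$$
We claim that for fixed $u_1',u_2'$ and independent Haar matrices $u_1,u_2$,
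$$
\Pr(\mathcal E_{\kappa,\delta})\le\exp\Big[N^2\Big(C_\kappa-\frac{\kappa^4}{128}\log\frac1\delta\Big)\Big]. \tag{4.8}
$$
The proof is a dimension count of the kind used in Voiculescu's free entropy theory [15].

First we remove the second tensor factor. Write $\mathcal S=\sum\mathcal S_{kl}\otimes e_{kl}$ and set $S=N^{-1/2}\sum\gamma_{kl}\mathcal S_{kl}$, with independent standard complex Gaussians $\gamma_{kl}$. Let $\rho=\sum_i\|u_iS-Su_i'\|_2^2$. Since $\mathbb ES^\dagger S\le1$ and $\mathbb ESS^\dagger\le1$, Wick's theorem gives
$$
\mathbb E\,\tau(S^\dagger S)\ge\kappa,\qquad\mathbb E\,\tau\big((S^\dagger S)^2\big)\le2,\qquad\mathbb E\rho\le2\delta^2.
$$
Put $\varphi(y)=y-\kappa y^2/8\le\min(y,2/\kappa)$. Some realization satisfies
$$
\tau\big(\varphi(S^\dagger S)\big)-\frac{\kappa\rho}{8\delta^2}\ge\frac\kappa2.
$$
For this $S$ we have $\rho\le16\delta^2/\kappa^2$, and at least $\kappa^2N/8$ singular values exceed $\sqrt\kappa/2$.

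Next we pass to a partial isometry by Connes' argument [16]. Let $v_t$ be the polar part of $S$, restricted to singular values greater than $t$. Let
$$
\hat S=\begin{pmatrix}0&S\\S^\dagger&0\end{pmatrix},\qquad\hat u=u_i\oplus u_i',\qquad e_t=1(\hat S>t).
$$
The upper right block of $e_t$ is $v_t/2$. In an eigenbasis of $\hat S$, with eigenvalues $\sigma_k$,
$$
\int\|[\hat u,e_t]\|_{\rm HS}^2\,dt=\sum_{k,l}|\hat u_{kl}|^2|\sigma_k-\sigma_l|\le\|\hat u\|_{\rm HS}\|[\hat u,\hat S]\|_{\rm HS}.
$$
Thus $\int_0^\infty\|u_iv_t-v_tu_i'\|_2^2dt\le8\|u_iS-Su_i'\|_2$. Choosing $t<\sqrt\kappa/2$ suitably gives a partial isometry $v$ of rank $k\ge\kappa^2N/8$ with
$$
\|u_iv-vu_i'\|_2\le\delta_1\equiv\big(128\,\kappa^{-3/2}\delta\big)^{1/2}\quad(i=1,2).
$$
We may assume $\delta_1\le1$, since otherwise (4.8) is trivial for large $C_\kappa$.

Now we count. Every rank $k$ partial isometry has the form $e^{\xi}(e^{i\zeta}\oplus0)e^{\xi'}$. Here $\xi,\xi'$ are anti-Hermitian and block off-diagonal, $\zeta$ is a Hermitian $k\times k$ matrix, and all three have norm at most $\pi$. This parametrization is Lipschitz in operator norm and has $4kN-3k^2$ real parameters. So there is a $\delta_1$-net with at most $(C/\delta_1)^{4kN-3k^2}$ elements.

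Fix an element $v_0$ of the net. On its initial space, $u_iv_0$ is a Haar distributed $N\times k$ isometry. Given the earlier columns, column $j$ is uniform on a unit sphere of dimension $m_j=2(N-j)+1$. A ball of radius $r$ has mass at most $(2r)^{m_j}$ on that sphere. For any fixed vector $y$, therefore,
$$
\mathbb E\exp\big(-N\delta_1^{-2}|{\rm column}_j-y|^2\big)\le(4\delta_1^2/N)^{m_j/2}(m_j/2)!\le(2\delta_1)^{m_j}.
$$
Since $\sum_{j\le k}m_j=2kN-k^2$, Markov's inequality gives
$$
\Pr\big(\|u_iv_0-v_0u_i'\|_2\le3\delta_1\big)\le e^{9N^2}(2\delta_1)^{2kN-k^2}.
$$
The two independent matrices impose $4kN-2k^2$ conditions, against $4kN-3k^2$ parameters. A union bound over the net gives $e^{CN^2}\delta_1^{k^2}$. Summing over $k\ge\kappa^2N/8$ proves (4.8).

### 4.6 The entropy bound

Set $\kappa=(c/8)^2$ and choose the remaining constants in the following order.

1. Choose $\delta$ so that the right side of (4.8) is at most $\exp[-8(A+2)N^2/c]$.
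2. Choose $L$, and then $\epsilon$, so that the error in (4.7) is at most $\delta$.
3. Apply (4.6) with $\eta=c\epsilon^2/8$, which fixes $\ell$.

None of these choices depends on $N$ or on the number of fields.

By (4.4), $\|F(X')\|_2^2\ge c/4$ with probability at least $c/4$. By (4.6), $|f-f'|>\epsilon$ with probability at most $c/8$. So (4.7) shows that $\mathcal E_{\kappa,\delta}$ has probability at least $c/8$ under the joint law $\mu$ of $(u_1(X),u_2(X),X')$.

Compare $\mu$ with $\mu_0={\rm Haar}\otimes{\rm Haar}\otimes\nu$. Any event satisfies
$$
\mu(\mathcal E)\log\big(1/\mu_0(\mathcal E)\big)\le D(\mu\|\mu_0)+\log2 .
$$
Moreover $D(\mu\|\mu_0)$ is at most $I(X;X')$ plus the relative entropy in (H2). Hence
$$
(A+2)N^2\le\ell(\Gamma+\beta'E)+A(N^2+E)+\log2 .
$$
Inserting $E\le8\Gamma/(cb)$, we find that *(4.1) implies*
$$
\log Z(\beta')\ge s_0N^2,\qquad s_0=\Big(\ell+\frac{8(\ell\beta'+A)}{cb}\Big)^{-1}. \tag{4.9}
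$$

### 4.7 Incorporating exponentially rare configurations

To reach (A) we must weaken (4.1). Suppose only that $\Pr_\beta(|\mathcal P_1|\ge c)\ge e^{-sN^2}$.

Add a free matrix oscillator in the adjoint of the marked group, with frequency $\omega_*$ and $r=e^{-\beta\omega_*}$. The enlarged theory satisfies (H1) and (H2) with the same $A$. Indeed the new energy is non-negative, and taking a marginal does not increase the kinetic energy. The weight of $U$ is multiplied by
$$
\mathcal W(U)=\det(1-r\,{\rm Ad}_U)^{-1}=\exp\Big(N^2\sum_{n\ge1}\frac{r^n}n|\mathcal P_n|^2\Big).
$$
Positivity of relative entropy gives
$$
\langle\log\mathcal W\rangle_{\rm new}\ge\log\langle\mathcal W\rangle\ge(rc^2-s)N^2.
$$
For $r\le1/2$ we also have $\log\mathcal W\le(r|\mathcal P_1|^2+r^2)N^2$. Therefore $\langle|\mathcal P_1|^2\rangle_{\rm new}\ge c^2/2$ whenever $r\le c^2/4$ and $s\le rc^2/4$.

Apply (4.9) to the enlarged theory, with $c^2/2$ in place of $c$:
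$$
s_0N^2\le\log Z_{\rm new}(\beta')\le\log Z(\beta')-N^2\log(1-r^{\beta'/\beta}).
$$
The constant $s_0$ does not depend on $r$. Take $r\le c^2/4$ so small that the last term is at most $s_0N^2/2$, and set $s=\min(rc^2/4,s_0/2)$. Then $\log Z(\beta')\ge sN^2$, and (A) holds because its right side is at least one. If instead the probability is below $e^{-sN^2}$, then (A) holds because $Z(\beta')\ge1$.

This proves (A). *At any coupling, a Polyakov loop condensate forces an entropy of order $N^2$ at every higher temperature.*

## 5 The Converse at Weak 't Hooft Coupling

We now consider the model (2.3) with $\omega>0$ and
$$
0\le\lambda<\frac{\omega^3\tanh(\beta\omega/2)}{81\,d}. \tag{5.1}
$$
We show the following.

**(C)** *If $\langle|\mathcal P_n|\rangle_\beta\to0$ for every $n\ge1$ along a sequence of $N$, then $\log Z(\beta)=o(N^2)$ along that sequence.*

The mechanism is that of [2,3,4]. To avoid perturbation theory we use the uniqueness argument for loop equations of Guionnet and Maurel-Segala [17].

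### 5.1 Loop equations at fixed holonomy

Fix a sequence $U=U_N$ with $\tau(U^k)\to\delta_{k0}$. Extend the fields to all times by $x_i(t+\beta)=Ux_i(t)U^\dagger$. With $G(t)=e^{-\omega|t|}/2\omega$, the free propagator is
$$
\langle x_{ab}(t)x_{cd}(t')\rangle=\frac1N\sum_nG(t-t'-n\beta)(U^n)_{ad}(U^{-n})_{cb}.
$$
Put $\gamma=\sup_t\sum_nG(t-n\beta)=\coth(\beta\omega/2)/2\omega$.

Given the other matrices, the path $x_i$ is a centered Gaussian whose covariance is at most the free one. Anderson's inequality says that decreasing the covariance increases the probability of any symmetric convex set. So $\|x_i(t)\|$ is stochastically dominated by the norm of a GUE matrix of variance $\gamma/N$. Thus $\|x_i(t)\|\le R\equiv3\sqrt\gamma$ with probability tending to one, and all its moments are bounded.

For a word $w=x_{i_1}(t_1)\cdots x_{i_m}(t_m)$, let $W(k,w)=\tau(U^kw)$. Let $w_{<j}$ and $w_{>j}$ be the parts of $w$ before and after its $j$-th letter. Gaussian integration by parts gives
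$$
\begin{aligned}
W(k,x_i(t_0)w)={}&\sum_{j:\,i_j=i}\sum_nG(t_0-t_j-n\beta)\,W(-n,w_{<j})\,W(k+n,w_{>j})\\
&-\lambda\int_{\mathbb R}dt\,G(t_0-t)\,W(k,v_i(t)w)+\mathcal R,
\end{aligned}\tag{5.2}
$$
where $v_i=\sum_j[x_j,[x_j,x_i]]$ and $\mathbb E\mathcal R=0$.

The remainder is also small in mean square. Repeat the integration by parts with $\bar{\mathcal R}$ inserted. What remains is the contraction of $x_i(t_0)$ with $\bar{\mathcal R}$. It joins two normalized traces into one, with a factor $N^{-2}$. The moment bounds then give $\mathbb E|\mathcal R|^2=O(N^{-2})$.

Let $x^0$ be an independent sample of the vacuum process. It is the limit $\beta\to\infty$ at $U=1$ and fixed $N$. So it obeys the same bounds, and obeys (5.2) with only $n=0$. It follows that $W^0(k,w)=\delta_{k0}\,\tau(w(x^0))$ also satisfies (5.2).

Define
$$
\Delta_m=\sup_{k,\,|w|=m}\ \limsup_N\ \mathbb E|W(k,w)-W^0(k,w)|\le2R^m .
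$$
By the choice of $U_N$, $\Delta_0=0$. Subtract the two equations and use dominated convergence in $n$ and $t$:
$$
\Delta_{m+1}\le2\gamma\sum_{j=0}^{m-1}R^{m-1-j}\Delta_j+\frac{4d\lambda}{\omega^2}\Delta_{m+3}.
$$
The finite sum $\Sigma=\sum_m\Delta_m(2R)^{-m}$ therefore obeys
$$
\Sigma\le\Big(\frac19+\frac{144\,d\lambda\gamma}{\omega^2}\Big)\Sigma .
$$
Under (5.1) the bracket is less than one, so $\Sigma=0$.

### 5.2 The three transitions coincide

Since the ground state energy is subtracted, $\partial_\lambda\log Z(\beta,U)$ is $-\beta N^2$ times the difference between the twisted and vacuum expectations of $-\frac14\sum\tau([x_i,x_j]^2)$. This difference is bounded, and it tends to zero at each coupling in $[0,\lambda]$. At zero coupling,
$$
\log Z(\beta,U)=dN^2\sum_{n\ge1}\frac{e^{-n\beta\omega}}n|\tau(U^n)|^2=o(N^2).
$$
Hence $\log Z(\beta,U_N)=o(N^2)$ for every sequence with $\tau(U_N^k)\to\delta_{k0}$.

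Under the hypothesis of (C), there are $\epsilon_N\to0$ such that the set $\{\sum_n2^{-n}|\mathcal P_n|\le\epsilon_N\}$ has probability at least $1/2$. Thus $Z(\beta)$ is at most twice the supremum of $Z(\beta,U)$ over that set. This proves (C).

Consider now three properties of a given $\beta$:

- **Hawking-Page:** $\limsup_NN^{-2}\log Z(\beta)>0$.
- **Vortex condensation:** $\limsup_N\langle|\mathcal P_n|\rangle_\beta>0$ for some $n\ge1$.
- **Deconfinement:** $\limsup_NN^{-2}\log\Pr_\beta(|\mathcal P_1|\ge c)=0$ for some $c>0$.

The first implies the second by (C). The second implies the third by (B), or trivially if $n=1$. By (A), the third implies the first at every $\beta'<\beta$.

Since $Z$ decreases with $\beta$, the first property has a threshold $\beta_c$. *Throughout the range (5.1), all three properties hold for $\beta<\beta_c$ and all three fail for $\beta>\beta_c$.*

## 6 Comments on the Confined Phase and the Black Hole

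The reduction to zero temperature in [2,3,4] assumes that all Polyakov loops vanish. By (A) and (B), this assumption follows from thermodynamics at any coupling. If $\log Z(\beta')=o(N^2)$, then $\langle|\mathcal P_n|\rangle_\beta\to0$ for every $n$ and every $\beta>\beta'$.

In the real time formalism, the entropy is the entanglement entropy between the two copies in the thermal vacuum of [2]. Statement (A) says that a Polyakov loop forces this entanglement to be of order $N^2$, as the two-sided black hole requires.

Three limitations should be stated.

1. The proofs use positivity of the heat kernel, so they do not cover theories with fermions such as $\mathcal N=4$ super Yang-Mills.
2. The constant $s$ is computable but extremely small. In the free theory at the transition the entropy is quadratic in the Polyakov loop [6,7], and we have not recovered that dependence.
3. Statement (C) is proved only under (5.1). At strong coupling we show that the Polyakov loop cannot condense below the Hawking-Page temperature. We do not exclude a phase with entropy of order $N^2$ and unbroken center symmetry.
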